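\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{^{\sf o}}
\newcommand{\ssi}{_{\sf ssi}}
\newcommand{\C}{\mathcal{C}}

\title{Almost no finite relation algebra is representable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} R. Maddux asked whether almost all finite relation algebras are representable. We prove that almost none are: among the isomorphism classes of relation algebras with $N$ atoms, the representable ones form a proportion $2^{-\Theta((\log N)^3)}$. Any representation of a symmetric integral algebra, in sets or in a Grothendieck quantale, determines a symmetric matrix of atoms. For a random algebra the entries of this matrix can be enlarged, each being recomputed from a small sample of the indices, until they exhibit three large sets of atoms all of whose triples are cycles. Such sets are unlikely to exist. Conversely, one set of $100\log N$ atoms all of whose triples are cycles makes a random algebra representable with high probability. The obstruction is already present in networks with $2^{O(\sqrt{\log N})}$ nodes.
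}\end{quote}

\section{Introduction}

A relation algebra is {\em representable} when it is isomorphic to an algebra of binary relations. R. Lyndon [1950] found a finite relation algebra which is not, and R. Hirsch and I. Hodkinson [2001] proved that no algorithm recognises the finite representable ones. The typical finite algebra nevertheless looks well behaved. R. Maddux [1985] counted the finite integral relation algebras, and showed that any given equation which holds for binary relations holds in almost all of them. He asked whether almost all finite relation algebras are in fact representable; see also the problem list in [Hirsch and Hodkinson, 2002, Chapter 21]. As far as we know, the question has remained open. Algebras with a flexible atom are representable [Comer, 1984; Maddux, 1985] (see [Alm, 2026] for recent work on them), so the proportion of representable algebras with $N$ atoms is at least $2^{-O(N^2)}$. We know of no earlier upper bound that stays away from $1$.

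A finite relation algebra is in particular a modular quantale. H. Heymans and I. Stubbe [2012] identified the {\em Grothendieck quantales}, those which present the relations in a topos. Their method is to work throughout with matrices whose entries lie in the quantale, and to recover functions from {\em weak semi-simplicity}. We use their results to cover representations in such quantales as well as in sets. Weak semi-simplicity turns a representation into a matrix whose entries are atoms, and we then allow the entries to grow into larger elements of the quantale. The estimates that control this growth are combinatorial, and have no counterpart in their paper.

In Section \ref{A} we extract the matrix from a representation. In Section \ref{B} we enlarge its entries, and find a large {\em box} of cycles in any sufficiently irregular algebra that admits such a matrix. In Section \ref{C} we show that a random algebra is irregular enough and has no large box, and we prove a matching lower bound. The outcome is Theorem \ref{main}: the proportion of representable algebras is $2^{-\Theta((\log N)^3)}$, so Maddux's question has a negative answer.

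Several ideas are taken from elsewhere. Summarising an unknown structure by a short fingerprint, and taking a union bound over fingerprints, is the method of [Kleitman and Winston, 1982] and of hypergraph containers [Balogh, Morris and Samotij, 2015; Saxton and Thomason, 2015]. Replacing the sides of a triangle one at a time is modelled on the transference arguments of [Conlon and Gowers, 2016; Conlon, Fox and Zhao, 2015]. The sampling estimate in Lemma \ref{step} is that of [Blumer et al., 1987]. The construction in Lemma \ref{palette} is a variation on the one for flexible atoms. Throughout, $\log$ is taken to base $2$.

\section{Relation algebras in Grothendieck quantales}\label{A}

We first fix our notation; general background is in [Hirsch and Hodkinson, 2002]. We write $\circ$ for composition, $1$ for its unit and $(-)\op$ for the converse.

\subsection*{Cycles}

A relation algebra is {\em integral} when $1$ is an atom, and {\em symmetric} when $a\op=a$ for all $a$. The atoms which are not below $1$ are the {\em diversity atoms}. We shall see in Lemma \ref{count} that only the symmetric integral algebras matter for our count. They have the following description.

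Let $D$ be a set with $n$ elements. We write $[a,b,c]$ for the multiset with members $a,b,c\in D$; there are
$$T=\binom{n+2}{3}$$
of these. Given a set $\C$ of such multisets, called {\em cycles}, let $A(\C)$ be the power set of $D\cup\{1\}$, whose atoms we identify with the elements of $D\cup\{1\}$. Composition distributes over joins, has unit $1$, and is given for $a,b,c\in D$ by
$$c\leq a\circ b\iff[a,b,c]\in\C,\qquad 1\leq a\circ b\iff a=b.$$
The converse is the identity map. Then $A(\C)$ is a relation algebra exactly when composition is associative. Every symmetric integral relation algebra with $n+1$ atoms is isomorphic to one of these.

\subsection*{Representations}

An {\em involutive quantale} $Q$ is a complete lattice with a join-preserving monoid structure and a join-preserving involution which reverses products. It is {\em modular} when $gf\wedge h\leq g(f\wedge g\op h)$ always holds. An element $f$ is {\em simple} when $ff\op\leq 1$, and $Q$ is {\em weakly semi-simple} when each element is a join of elements $fg\op$ with $f$ and $g$ simple. By [Heymans and Stubbe, 2012, Theorem 4.7], the Grothendieck quantales are the modular, weakly semi-simple quantales whose lattice is a locale.

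\begin{definition}\label{rep}
A {\em Grothendieck representation} of a finite relation algebra $A$ is a map $h\colon A\to Q$, into a Grothendieck quantale with $1\neq 0$, which preserves finite joins, binary meets, composition, unit and converse.
\end{definition}

The relations on a non-empty set form a Grothendieck quantale. Hence a non-trivial finite representable algebra has a Grothendieck representation.

Splitting the symmetric idempotents of a Grothendieck quantale $Q$ gives an involutive quantaloid $Q\ssi$, with an object $O$ whose endomorphisms form $Q$. Call its left adjoint morphisms {\em maps}. We need the following facts from [Heymans and Stubbe, 2012, Lemmas 3.2, 3.6, 3.7 and 4.6]:
\begin{itemize}
\item each hom-lattice of $Q\ssi$ is a locale;
\item each map $f$ satisfies $1\leq f\op f$ and $ff\op\leq 1$, and comparable maps are equal;
\item each morphism is a join of morphisms $gk\op$ with $g$ and $k$ maps ({\em weak tabularity}).
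\end{itemize}

\subsection*{Networks}

\begin{definition}\label{star}
A {\em network} over $\C$ on a set $Z$ is a symmetric matrix $\gamma\colon Z\times Z\to D\cup\{1\}$ such that $\gamma(x,y)=1$ exactly when $x=y$, and
$$[\gamma(x,y),\gamma(y,z),\gamma(x,z)]\in\C$$
for all distinct $x,y,z$. A {\em star} on $Y\subseteq D$ is a network on $Y\cup\{*\}$ with $\gamma(*,y)=y$ for all $y\in Y$.
\end{definition}

In a star, the entry $\gamma(x,y)$ for distinct $x,y\in Y$ must therefore satisfy $[x,y,\gamma(x,y)]\in\C$, besides the conditions on the triangles inside $Y$. We shall play these two requirements against each other.

\begin{proposition}\label{extract}
If $A(\C)$ is a relation algebra with a Grothendieck representation, then there is a star on $D$.
\end{proposition}
\begin{proof}
Let $h\colon A(\C)\to Q$ be the representation. We work in $Q\ssi$ with families of maps $E\to O$, where $1_E\neq 0$. For two such maps $f,g$ we have $gf\op\neq 0$, because $1_E\leq g\op(gf\op)f$. An inequality $gf\op\leq q$ survives when $f$ and $g$ are both precomposed with a map $k\colon E'\to E$, because $kk\op\leq 1$. We use two operations, each of which precomposes the family with such a $k$, with $1_{E'}\neq0$.

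(a) Let $f\colon E\to O$ be a map and $y\in D$. Since $1\leq y\circ y$, we have $0\neq f\leq h(y)h(y)f$, so $h(y)f\neq0$. Weak tabularity gives maps $g\colon E'\to O$ and $k\colon E'\to E$ with $0\neq gk\op\leq h(y)f$. Then $g(fk)\op\leq h(y)ff\op\leq h(y)$.

(b) Let $f,g\colon E\to O$ be maps with $gf\op\leq h(\alpha)$. Then $1_E\leq g\op h(\alpha)f$. As the hom-lattice is a locale, some atom $t\leq\alpha$ has $1_E\wedge g\op h(t)f\neq0$. Choose maps $k,l\colon E'\to E$ with $0\neq kl\op\leq 1_E\wedge g\op h(t)f$. From $k\leq kl\op l\leq l$ we get $k=l$. Hence $(gk)(fk)\op\leq gg\op h(t)ff\op\leq h(t)$.

Start with $f_*=1_O$ and apply (a) once for each $y\in D$. This gives maps $f_*$ and $f_y$, with a common domain, such that $f_yf_*\op\leq h(y)$. For distinct $x,y\in D$ it follows that
$$f_yf_x\op\leq(f_yf_*\op)(f_*f_x\op)\leq h(y\circ x).$$
Applying (b) once for each unordered pair, we arrange that $f_yf_x\op\leq h(\gamma(x,y))$ for an atom $\gamma(x,y)=\gamma(y,x)\leq y\circ x$. This is a diversity atom, since $x\neq y$. Put $\gamma(*,y)=\gamma(y,*)=y$, and put $1$ on the diagonal. For distinct $x,y,z\in D\cup\{*\}$ we now have
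$$0\neq f_zf_x\op\leq h\big(\gamma(x,z)\wedge(\gamma(y,z)\circ\gamma(x,y))\big).$$
As $h(0)=0$, the atom $\gamma(x,z)$ lies below $\gamma(y,z)\circ\gamma(x,y)$, which is the required cycle.
\end{proof}

\section{Enlarging the entries of a star}\label{B}

In this section $\C$ is fixed, and associativity plays no role. We also fix an integer $p\geq 20$ with $p\geq5\sqrt{\log n}$, and we put
$$k=4^p,\qquad m=k^4,\qquad\lambda=\ln(2nm^2).$$
Then $\lambda\leq(1+p^2/25+16p)\ln 2\leq p^2$, so that
\begin{equation}\label{small}
100\,p\lambda\leq 100\,p^3\leq 2^p.
\end{equation}

\subsection*{Boxes and tests}

\begin{definition}\label{box}
A {\em $p$-box} consists of three subsets $P_1,P_2,P_3$ of $D$, each with $p$ elements, such that $[a,b,c]\in\C$ for all $(a,b,c)\in P_1\times P_2\times P_3$.
\end{definition}

The next definition expresses the irregularity that we need. Informally, suppose that a short description proposes fewer than $p$ candidates for each of many entries of a star. Then for a fair share of these entries, all candidates should be ruled out by the triangle through $*$.

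\begin{definition}\label{test}
A {\em test} consists of pairwise disjoint sets $U,V,W\subseteq D$ with $m$ elements each, whose union we call $X$, and of sets
$$B(u,i),\ C(v,i)\subseteq D\setminus X\qquad(u\in U,\ v\in V,\ 1\leq i\leq k^3)$$
with at most $p$ elements each. For $(u,v)\in U\times V$ we put
$$\Gamma(u,v)=\{t\in D\setminus X\mid[t,b,c]\in\C\text{ for all $i$, all $b\in B(u,i)$ and all $c\in C(v,i)$}\}.$$
The pair $(u,v)$ is {\em poor} if $|\Gamma(u,v)|<p$. It is {\em blocked} if it is poor and $[u,v,t]\notin\C$ for every $t\in\Gamma(u,v)\cup\{u,v\}$.

We say that $\C$ is {\em $p$-scattered} if every test with at least $m^2/10$ poor pairs has at least $2^{-p}m^2/40$ blocked pairs.
\end{definition}

In terms of the algebra, $\Gamma(u,v)$ is the part outside $X\cup\{1\}$ of the meet of the composites $b\circ c$. It depends only on the test and on the cycles inside $D\setminus X$. To exploit this, we separate the indices of a star from its entries by the usual deletion argument for free sets.

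\begin{lemma}\label{free}
If $\gamma$ is a star on $Y$ and $|Y|\geq27m^3$, then there is an $X\subseteq Y$ with $3m$ elements such that $\gamma(x,y)\notin X\setminus\{x,y\}$ for all distinct $x,y\in X$.
\end{lemma}
\begin{proof}
Choose $X$ uniformly among the subsets of size $3m$. A pair $\{x,y\}\subseteq Y$ violates the condition only if $x$, $y$ and $\gamma(x,y)$ are three distinct members of $X$. This has probability at most $(3m/|Y|)^3$. The expected number of violations is thus at most $27m^3/(2|Y|)<1$.
\end{proof}

\subsection*{One side at a time}

Fix a star $\gamma$ and a set $X$ as in Lemma \ref{free}. Divide $X$ into three parts $U,V,W$ of size $m$. A {\em triangle of matrices} $M$ assigns, to any two elements $x,y$ in different parts, a set $M(x,y)=M(y,x)\subseteq D\setminus X$ with at most $p$ elements. Its three {\em sides} are its restrictions to $U\times V$, $V\times W$ and $W\times U$.

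A triple $(u,v,w)\in U\times V\times W$ is {\em bad} if $[a,b,c]\notin\C$ for some $a\in M(u,v)$, $b\in M(u,w)$ and $c\in M(v,w)$. The {\em defect} of $M$ is the proportion of bad triples. A side is {\em raw} if all its entries are $M(x,y)=\{\gamma(x,y)\}\setminus X$. It is {\em full} if more than nine tenths of its entries have exactly $p$ elements.

\begin{lemma}\label{step}
Suppose that $\C$ is $p$-scattered. Let $M$ have defect $\beta$ and a raw side, and let $s$ be an integer with $1\leq s\leq k^3$ and $s\beta\leq2^{-p}/100$. Then the raw side can be replaced by a full side, leaving the other two unchanged, so that the new defect is at most $p\lambda/s$.
\end{lemma}
\begin{proof}
By symmetry we may take the raw side to be $U\times V$. Choose $w_1,\dots,w_s\in W$ uniformly and independently. Define a test by
$$B(u,i)=M(u,w_i),\qquad C(v,i)=M(v,w_i)\qquad(i\leq s),$$
with empty sets for $i>s$. We show that some choice of the $w_i$ has two properties.

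First, let $Z$ be the number of $(u,v,i)$ for which $(u,v,w_i)$ is bad. Its expectation is $s\beta m^2\leq2^{-p}m^2/100$. By Markov's inequality,
\begin{equation}\label{one}
Z<2^{-p}m^2/40
\end{equation}
fails with probability at most $2/5$.

Second, for $(u,v)\in U\times V$ and $t\in D\setminus X$, let $\rho(u,v,t)$ be the proportion of $w\in W$ such that $[t,b,c]\notin\C$ for some $b\in M(u,w)$ and $c\in M(v,w)$. The probability that $t\in\Gamma(u,v)$ is $(1-\rho(u,v,t))^s$. If $\rho(u,v,t)>\lambda/s$, this is at most $e^{-\lambda}=1/(2nm^2)$. Summing over all $(u,v,t)$, we find that
\begin{equation}\label{two}
\rho(u,v,t)\leq\lambda/s\quad\text{for all $(u,v)$ and all $t\in\Gamma(u,v)$}
\end{equation}
fails with probability at most $1/2$. We can therefore fix a sample satisfying both (\ref{one}) and (\ref{two}).

Suppose that $(u,v)$ is blocked. Since $\gamma$ is a star, $[u,v,\gamma(u,v)]$ is a cycle, so $\gamma(u,v)\notin\Gamma(u,v)\cup\{u,v\}$. By the choice of $X$ this gives $\gamma(u,v)\notin X$, and thus $M(u,v)=\{\gamma(u,v)\}$. That $\gamma(u,v)$ is not in $\Gamma(u,v)$ now says that $(u,v,w_i)$ is bad for some $i$. There are consequently at most $Z$ blocked pairs. By (\ref{one}) and scatteredness, fewer than $m^2/10$ pairs are poor.

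Let the new entry at $(u,v)$ be empty if the pair is poor, and a subset of $\Gamma(u,v)$ with $p$ elements otherwise. The new side is full. For each pair $(u,v)$, the proportion of $w$ making $(u,v,w)$ bad is at most the sum of $\rho(u,v,t)$ over the $t$ in the new entry. By (\ref{two}), this is at most $p\lambda/s$.
\end{proof}

\begin{theorem}\label{forced}
If $\C$ is $p$-scattered and there is a star on a set with at least $27\cdot2^{24p}$ elements, then $\C$ has a $p$-box.
\end{theorem}
\begin{proof}
As $m^3=2^{24p}$, Lemma \ref{free} applies. Start from the triangle of matrices whose three sides are raw. Its defect is $0$, because $\gamma$ is a network. Apply Lemma \ref{step} to the three sides in turn, with $s=k^3$, $s=k^2$ and $s=k$. The resulting defects are at most
$$p\lambda/k^3,\qquad p\lambda/k^2,\qquad p\lambda/k.$$
The second and third applications are legitimate, since in both cases (\ref{small}) gives
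$$s\beta\leq p\lambda/k\leq2^{-p}/100.$$
We end with three full sides and a defect below $1/2$. Fewer than three tenths of the triples $(u,v,w)$ involve an entry with fewer than $p$ elements. Hence some triple has three entries of size $p$ and is not bad. Those three entries form a $p$-box.
\end{proof}

\section{The proportion of representable algebras}\label{C}

From now on $\C$ is {\em random}: each of the $T$ multisets is a cycle with probability $1/2$, independently of the others. We write $\pi_n$ for the probability that $A(\C)$ is a representable relation algebra.

\subsection*{Random cycles}

The first lemma is well known [Maddux, 1985]; we include the short proof.

\begin{lemma}\label{assoc}
The probability that $A(\C)$ is not a relation algebra is at most $n^4(3/4)^{n-4}$.
\end{lemma}
\begin{proof}
Fix $a,b,c,d\in D$. For $t\notin\{a,b,c,d\}$, the events ``$[a,b,t]$ and $[c,d,t]$ are cycles'' are independent, each with probability at least $1/4$. Outside an event of the stated probability, such a $t$ therefore exists for all $a,b,c,d$. In that case $(a\circ b)\circ c$ and $a\circ(b\circ c)$ both contain all of $D$. Each contains $1$ exactly when $[a,b,c]\in\C$, so they are equal.
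\end{proof}

\begin{lemma}\label{scatter}
For all sufficiently large $n$ and every integer $p\geq5\sqrt{\log n}$, the probability that $\C$ is not $p$-scattered is at most $\exp(-4^{7p})$.
\end{lemma}
\begin{proof}
We use the notation of Section \ref{B}. Fix a test, and condition on which multisets inside $D\setminus X$ are cycles. This determines all the sets $\Gamma(u,v)$, and with them the poor pairs. Suppose that there are at least $m^2/10$ poor pairs.

Whether a poor pair $(u,v)$ is blocked depends on at most $p+1$ multisets $[u,v,t]$, with $t\in(D\setminus X)\cup\{u,v\}$. The elements of $X$ that occur in such a multiset are exactly $u$ and $v$. These multisets are thus different for different pairs, and none of them was involved in the conditioning. So the poor pairs are blocked independently, each with probability at least $2^{-p-1}$. The expected number $\mu$ of blocked pairs is at least $2^{-p}m^2/20$.

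Chernoff's bound says that a sum of independent indicator variables with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. The given test therefore violates scatteredness with probability at most
$$\exp(-2^{-p}m^2/160)=\exp(-2^pk^7/160).$$
There are at most $(n+1)^p$ subsets of $D$ with at most $p$ elements. Since $\ln(n+1)\leq p^2$, the number of tests is at most
$$n^{3m}(n+1)^{2mk^3p}\leq\exp(5p^3k^7).$$
When $n$ is large, so is $p$, and then $2^p/160\geq5p^3+1$. The union bound gives $\exp(-k^7)$.
\end{proof}

\begin{theorem}\label{nostar}
For all sufficiently large $n$ and every integer $p\geq5\sqrt{\log n}$, the probability that there is a star on some subset of $D$ with at least $27\cdot2^{24p}$ elements is at most
$$n^{3p}\,2^{-p^3/6}+\exp(-4^{7p}).$$
\end{theorem}
\begin{proof}
Three sets of size $p$ give at least $p^3/6$ different multisets, and there are at most $n^{3p}$ ways to choose them. The first term thus bounds the probability of a $p$-box. Now use Theorem \ref{forced} and Lemma \ref{scatter}.
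\end{proof}

\begin{proposition}\label{upper}
The probability that $A(\C)$ is a relation algebra with a Grothendieck representation is at most $2^{-(1/93750-o(1))(\log n)^3}$. In particular this bound holds for $\pi_n$.
\end{proposition}
\begin{proof}
Take $p=\lfloor(\log n)/25\rfloor$. For large $n$ we have $p\geq5\sqrt{\log n}$ and $27\cdot2^{24p}\leq n$. By Proposition \ref{extract}, a Grothendieck representation gives a star on $D$, so Theorem \ref{nostar} applies. Its first term is $2^{-(1+o(1))p^3/6}$, with $6\cdot25^3=93750$. Its second term is at most $\exp(-\sqrt n)$ for large $n$.
\end{proof}

\subsection*{Palettes}

We now show that the exponent $3$ in Proposition \ref{upper} cannot be improved.

\begin{definition}
A {\em palette} for $\C$ is a set $F\subseteq D$ such that:
\begin{enumerate}
\item $[a,b,c]\in\C$ for all $a,b,c\in F$;
\item for any $a_1,b_1,\dots,a_4,b_4\in D$ there is a $t\in F$ with $[a_i,b_i,t]\in\C$ for $i=1,\dots,4$.
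\end{enumerate}
\end{definition}

\begin{lemma}\label{palette}
If $\C$ has a palette, then $A(\C)$ is a representable relation algebra.
\end{lemma}
\begin{proof}
Consider finite networks $\gamma$ whose nodes are linearly ordered. An earlier node $w'$ is a {\em parent} of $w$ if $\gamma(w',w)\notin F$. Call the network {\em sparse} if each node has at most two parents. A {\em demand} consists of nodes $u,v$, possibly equal, and $a,b\in D$ with $\gamma(u,v)\leq a\circ b$. If $u=v$, this forces $a=b$.

Given a demand in a sparse network, add a new last node $z$ with $\gamma(z,u)=a$ and $\gamma(z,v)=b$. Treat the remaining old nodes $w$ in increasing order. Choose $\gamma(z,w)\in F$ so that
$$[\gamma(z,w),\gamma(z,w'),\gamma(w',w)]\in\C$$
whenever $w'$ is $u$, $v$ or a parent of $w$. These are at most four conditions, and the entries $\gamma(z,w')$ in them are already defined. So the second property of $F$ provides such a choice.

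We check a new triangle $z,w,w'$. If $\{w,w'\}=\{u,v\}$, it is a cycle by the definition of a demand. If exactly one of $w,w'$ is in $\{u,v\}$, it is a cycle by construction. Otherwise both entries at $z$ are in $F$. Then either $\gamma(w,w')\in F$ and the first property of $F$ applies, or one of $w,w'$ is a parent of the other and the triangle is a cycle by construction. The parents of $z$ are among $u$ and $v$, so the result is again a sparse network.

Starting from a single node, we can schedule the demands so that each one is eventually treated. The union is a network $\gamma$ on a countable set in which all demands are met. Put $h(\alpha)=\{(x,y)\mid\gamma(x,y)\leq\alpha\}$. This preserves the Boolean operations, the unit and the converse. The triangle condition gives $h(\alpha)\circ h(\beta)\subseteq h(\alpha\circ\beta)$. The demands give the reverse inclusion, the cases involving the atom $1$ being trivial. The demands with $u=v$ show that every atom occurs, so $h$ is injective. Thus $A(\C)$ is isomorphic to an algebra of relations.
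\end{proof}

\begin{proposition}\label{lower}
We have $\pi_n\geq2^{-(10^6/6+o(1))(\log n)^3}$.
\end{proposition}
\begin{proof}
Fix $F\subseteq D$ with $f=\lceil100\log n\rceil$ elements. The first property of a palette holds with probability $2^{-\binom{f+2}{3}}$; condition on it. Fix $a_1,b_1,\dots,a_4,b_4$. At least $f-8$ elements $t\in F$ differ from all of these. Different such $t$ involve disjoint collections of multisets $[a_i,b_i,t]$, and each $t$ succeeds with probability at least $1/16$. So the second property fails with conditional probability at most $n^8(15/16)^{f-8}$. This tends to $0$, because $100\log(16/15)>9$. Now apply Lemma \ref{palette}.
\end{proof}

\subsection*{Isomorphism classes}

Let $R(N)$ be the number of isomorphism classes of relation algebras with $N$ atoms, and $R_{\rm rep}(N)$ the number of representable ones. The asymptotics of such counts go back to [Maddux, 1985], and J. Koussas later showed that the symmetric integral algebras dominate. We need an explicit error term, so we give the argument.

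\begin{lemma}\label{count}
With $N=n+1$ and $K=2^T/n!$, we have
$$R(N)=K(1+o(1))\qquad\text{and}\qquad R_{\rm rep}(N)=K\big(\pi_n+O(n^22^{-n})\big).$$
\end{lemma}
\begin{proof}
A finite relation algebra is determined by its atoms below $1$, its converse, the domain of each atom, and the set of triples $(a,b,c)$ of diversity atoms for which $a\circ b\circ c$ meets $1$. This set is invariant under the group of order six generated by cyclic rotation and by $(a,b,c)\mapsto(c\op,b\op,a\op)$. We call the orbits of this group {\em blocks}. If there are $r$ diversity atoms, of which $s$ are self-converse, then Burnside's lemma counts $(r^3+3rs+2r)/6$ blocks.

In a non-integral algebra we have $r\leq n-1$, so there are at most $T-\binom{n+1}{2}$ blocks. The other data can be chosen in at most $2^NN^{2N}$ ways. These algebras contribute at most $K\cdot2^{-n^2/2+O(n\log n)}$ classes.

For integral algebras, fix a converse on $D$ with $j$ transpositions, so that $s=n-2j$. There are then $T-jn$ blocks. The group of permutations of the $s$ self-converse atoms acts on sets of blocks. Suppose that one of its elements $\sigma$ moves $a$ to $b\neq a$. The $(n-1)^2$ triples $(a,x,y)$ with $x,y\neq b$ lie in blocks which do not involve $b$, whereas their images do. So $\sigma$ moves at least $(n-1)^2/6$ blocks. It therefore fixes a proportion at most $\theta=2^{-(n-1)^2/12}$ of all sets of blocks. By Burnside's lemma again, there are at most
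$$2^{T-jn}\big(1/s!+\theta\big)\leq K\,2^{-jn}\big(n^{2j}+n!\,\theta\big)$$
isomorphism classes for this $j$. The sum over $j\geq1$ is $K\cdot O(n^22^{-n})$.

There remains $j=0$, which gives the algebras $A(\C)$. At most $n!\,\theta\,2^T$ of the sets $\C$ have a non-trivial automorphism, and every other isomorphism class contains exactly $n!$ of them. An isomorphism-invariant property of probability $\pi$ thus holds for between $K\pi$ and $K(\pi+(n!)^2\theta)$ classes. Apply this to being a relation algebra, using Lemma \ref{assoc}, and to being a representable relation algebra.
\end{proof}

\begin{theorem}\label{main}
For all sufficiently large $N$,
$$2^{-2\cdot10^5(\log N)^3}\ \leq\ \frac{R_{\rm rep}(N)}{R(N)}\ \leq\ 2^{-10^{-5}(\log N)^3}.$$
In particular, almost all finite relation algebras are non-representable.
\end{theorem}
\begin{proof}
By Proposition \ref{lower}, $n^22^{-n}=o(\pi_n)$. Lemma \ref{count} then shows that the quotient is $(1+o(1))\pi_n$. Propositions \ref{upper} and \ref{lower} give the two bounds.
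\end{proof}

We have made no attempt to optimise the constants. The same bounds hold if one counts only the integral algebras, or only the symmetric integral ones, by the proof of Lemma \ref{count}. They also hold for algebras with {\em at most} $N$ atoms, since $R(N-1)/R(N)=2^{-N^2/2+O(N)}$.

\subsection*{Examples}

The first two examples describe the typical representable algebra. The third bounds the size of the obstruction in the typical non-representable one.

\begin{example}[Flexible atoms]
An atom $a\in D$ is {\em flexible} when every multiset containing it is a cycle. The probability that $\C$ has a flexible atom is at most $n2^{-\binom{n+1}{2}}$, which is $o(\pi_n)$. So almost no representable algebra $A(\C)$ has a flexible atom.
\end{example}

\begin{example}[Boxes]
For $p=\lfloor(\log n)/25\rfloor$, the probability that $\C$ is not $p$-scattered is also $o(\pi_n)$, by Lemma \ref{scatter}. Proposition \ref{extract} and Theorem \ref{forced} then show that almost every representable algebra $A(\C)$ has a $p$-box. In the other direction, the proof of Proposition \ref{lower} shows that a random algebra is representable with probability tending to $1$ once all triples from a fixed set of $\lceil100\log n\rceil$ atoms are required to be cycles.
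\end{example}

\begin{example}[Relational bases]
A {\em $d$-dimensional relational basis} [Maddux, 1983] is a non-empty set of networks on $d$ nodes, in which distinct nodes may be joined by $1$. It is required in particular that, whenever $\gamma(u,v)\leq a\circ b$ for atoms $a,b$, any node other than $u$ and $v$ can be replaced by a witness without leaving the set. Keeping one node $*$ fixed and replacing the others in turn, we obtain a star on any $d-1$ diversity atoms. Now take $p=\lceil5\sqrt{\log n}\rceil$ in Theorem \ref{nostar}, so that the bound tends to $0$. With probability tending to $1$, the algebra $A(\C)$ thus has no relational basis of dimension
$$d=27\cdot2^{24p}+1=2^{O(\sqrt{\log n})}.$$
This is consistent with Maddux's theorem that each fixed equation true of binary relations holds almost always, since $d$ tends to infinity with $n$. It does so more slowly than any positive power of $n$.
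\end{example}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item J. F. Alm [2026], Cyclic group representations for relation algebras $57_{65}$ and $63_{65}$, arXiv:2604.03932.
\item J. Balogh, R. Morris and W. Samotij [2015], Independent sets in hypergraphs, {\em J. Amer. Math. Soc.} 28.
\item A. Blumer, A. Ehrenfeucht, D. Haussler and M. Warmuth [1987], Occam's razor, {\em Inform. Process. Lett.} 24.
\item S. Comer [1984], Combinatorial aspects of relations, {\em Algebra Universalis} 18.
\item D. Conlon, J. Fox and Y. Zhao [2015], A relative Szemer\'edi theorem, {\em Geom. Funct. Anal.} 25.
\item D. Conlon and W. T. Gowers [2016], Combinatorial theorems in sparse random sets, {\em Ann. of Math.} 184.
\item H. Heymans and I. Stubbe [2012], Grothendieck quantaloids for allegories of enriched categories, arXiv preprint, June 2012.
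\item R. Hirsch and I. Hodkinson [2001], Representability is not decidable for finite relation algebras, {\em Trans. Amer. Math. Soc.} 353.
\item R. Hirsch and I. Hodkinson [2002], {\em Relation algebras by games}, North-Holland.
\item D. Kleitman and K. Winston [1982], On the number of graphs without 4-cycles, {\em Discrete Math.} 41.
\item R. Lyndon [1950], The representation of relational algebras, {\em Ann. of Math.} 51.
\item R. Maddux [1983], A sequent calculus for relation algebras, {\em Ann. Pure Appl. Logic} 25.
\item R. Maddux [1985], Finite integral relation algebras, in {\em Universal algebra and lattice theory}, Lecture Notes in Math. 1149, Springer.
\item D. Saxton and A. Thomason [2015], Hypergraph containers, {\em Invent. Math.} 201.
\end{list}

\end{document}
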